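\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\usepackage[margin=1.2 in]{geometry}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{theorintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ai}{\hat{\iota}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\title{Rigidity of the homology end filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fanoni, Hensel and Vlamis described the action of a big mapping class group on homology using a poset of subgroups, the homology end filtration. We prove that, for orientable surfaces with at least four ends, every isomorphism between these posets is induced by a homeomorphism. Thus neither linearity nor the intersection form has to be assumed in their theorem. The bound on the number of ends is sharp. We also determine the image of the homology representation for every non-compact non-orientable surface.
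\end{abstract}

\maketitle

\section{Introduction}

Which automorphisms of the first homology of a surface come from homeomorphisms? Write $H(S)=H_1(S;\Z)$, and let $\mcg^\pm(S)$ be the group of isotopy classes of all homeomorphisms of $S$. The question asks for the image of
\[ \rho_S\co \mcg^\pm(S)\to\Aut(H(S)). \]
For closed orientable surfaces the answer is given by the algebraic intersection form $\ai$ (see \cite[Chapter 6]{FM}), and for closed non-orientable ones by the mod $2$ intersection form \cite{MP,GP}.

For surfaces of infinite type one must also keep track of the ends. Fanoni, Hensel and Vlamis \cite{FHV} do this with the \emph{homology end filtration} $\F(S)$. Its elements are the homology groups of the \emph{flare surfaces}, which are unbounded subsurfaces cut off by one curve (Definition~\ref{def:subs}). Their main theorem concerns an orientable surface of infinite type, other than the Loch Ness monster with at most one puncture. It says that if $\phi\in\Aut(H(S))$ preserves both $\ai$ and $\F(S)$, then exactly one of $\pm\phi$ is induced by an orientation-preserving homeomorphism. The action on a separating curve decides which.

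\smallskip We show that one can forget the intersection form, and even the group $H(S)$. The inclusion relation on $\F(S)$ suffices to recover both the surface and the image of $\rho_S$.

\begin{theorintro}\label{main}
Let $S$ and $S'$ be orientable surfaces, and suppose that $S$ has at least four ends. For every isomorphism of posets $\Phi\co\F(S)\to\F(S')$ there is a homeomorphism $g\co S\to S'$ with $\Phi(V)=g_*(V)$ for all $V\in\F(S)$, and $g_*$ is unique up to sign.

The natural map $\im\rho_S\to\Aut(\F(S))$ is an isomorphism if $S$ has positive genus. It is onto with kernel $\{\pm1\}$ if $S$ is planar.
\end{theorintro}

For maps known to be linear we can allow fewer ends and drop orientability. Say that a surface satisfies $(\star)$ if it has at least three ends, or two ends neither of which is a puncture. This includes all the surfaces in the main theorem of \cite{FHV}. A linear map is \emph{oriented at} an orientable end if, near that end, it preserves the integral intersection form and the classes of oriented separating curves (Definition~\ref{def:cont}).

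\begin{theorintro}\label{linear}
Let $S$ and $S'$ satisfy $(\star)$, and let $\phi\co H(S)\to H(S')$ be an isomorphism carrying $\F(S)$ onto $\F(S')$.
\begin{enumerate}[i)]
\item If $S$ is orientable, then $\phi$ or $-\phi$ is induced by a homeomorphism. If the genus is positive, exactly one of them is.
\item If $S$ is non-orientable, then $\phi$ is induced by a homeomorphism if and only if it is oriented at every orientable non-planar end. In particular, if there is no such end, $\im\rho_S$ is the full stabilizer of $\F(S)$.
\end{enumerate}
\end{theorintro}

Both results rest on a realization criterion, Theorem~\ref{thm:real}, which describes $\im\rho_S$ for \emph{every} non-compact surface. Its proof uses the back-and-forth scheme of Richards \cite{Ric}, as adapted to homology in \cite{FHV}. The inductive step is different. We build an abstract compact surface from the algebraic data, and then move it into place using the compact case.

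To prove Theorem~\ref{main}, we first recover the ends as maximal filters of $\F(S)$, following \cite{FHV}. The main new point is that the cohomology classes of arcs between ends correspond to certain ideals of $\F(S)$, and that these ideals can be recognized from the order. When a fourth end is available, the order also detects when one such class is the sum of two others. Dualizing gives a linear map, to which Theorem~\ref{linear} applies.

\smallskip Theorem~\ref{main} is a homological counterpart of Ivanov's theorem on automorphisms of the curve complex \cite{Iva}, which was extended to infinite type in \cite{BDR,HMV}. Here the Torelli group acts trivially, and no information about disjointness of curves is given. On the algebraic side, Pankov \cite{Pan} has studied transformations of the set of non-degenerate subspaces of a symplectic vector space.

\subsection{Necessity of the hypotheses}
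Four ends are needed in Theorem~\ref{main}. Suppose $S$ is orientable, has positive genus, satisfies $(\star)$ and has at most three ends. Then one can apply a mapping class to a part of $\F(S)$ and leave the rest alone. The resulting poset automorphism is not linear (Proposition~\ref{prop:few}).

Orientability is needed too. In a non-orientable surface, a handle can be turned over by sliding it through a crosscap. Turning over every second handle in a sequence converging to an orientable end preserves $\F(S)$, but no homeomorphism has this effect (Proposition~\ref{prop:nonor}). So the condition in Theorem~\ref{linear}~ii) cannot be omitted for any surface having such an end. We do not determine the full group of poset automorphisms for non-orientable surfaces.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects facts about homology. Section~\ref{sec:real} proves the realization criterion. We deduce Theorem~\ref{linear} in Section~\ref{sec:filt} and prove Theorem~\ref{main} in Section~\ref{sec:proof}. The counterexamples are in Section~\ref{sec:ex}.

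\section{Preliminaries}\label{sec:prelim}

Surfaces are connected and second countable, and need not be orientable. Apart from subsurfaces and the compact surfaces introduced explicitly, they have no boundary. Subsurfaces are closed subsets with compact boundary, and their boundary curves may be peripheral. For a subsurface $X\subset S$, we write $X^c$ for the closure of its complement and $H(X)$ for the image of $H_1(X;\Z)$ in $H(S)$.

\subsection{Ends and subsurfaces}
The space of ends $E(S)$ is compact and totally disconnected \cite{Ric}. A \emph{neighborhood} of an end $e$ is a connected subsurface $Y$, bounded by one curve, which has $e$ among its ends. The ends of $Y$ form a clopen set $E(Y)$, and every non-empty proper clopen set arises in this way. A neighborhood is \emph{small} if it misses a sufficiently large compact set. An end is \emph{planar} or \emph{orientable} if it has a neighborhood with that property. A \emph{puncture} is an isolated planar end.

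Finitely many disjoint subsurfaces with connected boundary can be \emph{joined} by a tree of bands. The result has connected boundary, and its homology is the sum of theirs.

\begin{defin}\label{def:subs}
Let $X$ be $S$ or a neighborhood. A \emph{star surface} in $X$ is a compact connected subsurface, containing $\partial X$, such that the closures of its complementary components in $X$ are neighborhoods. These are its \emph{pieces}.

A \emph{flare surface} is a neighborhood $X$ such that $E(S)\smallsetminus E(X)$ is neither empty nor a single puncture. We set
\[ \F(S)=\{H(X)\mid X\text{ is a flare surface}\}, \]
ordered by inclusion.
\end{defin}

Star surfaces exhaust $X$. Unlike those of \cite{FHV}, ours are compact. Once-punctured discs count as flare surfaces, as is required for the correspondence between ends and ultrafilters in \cite[Section 4.2]{FHV}.

When $S$ has at least two ends, we only use neighborhoods with unbounded complement, and star surfaces in $S$ with at least two pieces. Their inclusions are then injective on first homology. We assume that $S$ has at least two ends for the rest of this section.

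\subsection{Homology of surfaces}
We denote the mod $2$ intersection form by $x\cdot y$. A subsurface is orientable exactly when $x\cdot x=0$ on its homology.

Let $P$ be a compact surface with boundary classes $\delta_1,\dots,\delta_m$, where $m\geq1$. Any $m-1$ of them belong to a basis of $H(P)$. If $P$ is oriented, the other basis vectors can be chosen symplectic, and $\sum\delta_i=0$ for the induced orientations. If $P$ is non-orientable, the other basis vectors $e_1,\dots,e_r$ can be chosen orthonormal mod $2$, with $\sum\delta_i=2\sum e_i$. In either case, for any orientations of the boundary curves, there is a class $c_P$ with
\begin{equation}\label{eq:wu}
\textstyle\sum\delta_i=2c_P\qquad\text{and}\qquad c_P\cdot x=x\cdot x\quad\text{for all }x\in H(P).
\end{equation}
Modulo $2$, the $\delta_i$ span the radical of the form, and their sum is the only relation among them.

Now let $X$ be $S$ or a neighborhood. Let $K$ be a star surface in $X$ with pieces $T_k$, and put $\delta_k=[\partial T_k]$. By Mayer--Vietoris, $H(X)$ is obtained from $H(K)\oplus\bigoplus H(T_k)$ by identifying the two copies of each $\delta_k$. In particular,
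\begin{equation}\label{eq:mv}
H(X)/H(K)=\bigoplus_k H(T_k)/\Z\delta_k .
\end{equation}
The class $\delta_k$ is primitive on both sides of $\partial T_k$, since each side contains an arc from $\partial T_k$ to an end or to $\partial X$. Hence $H(K)$ and $H(T_k)$ are \emph{saturated} in $H(X)$, meaning that the quotients are torsion-free.

Suppose that $X$ is oriented. A clopen set $U\subset E(X)$ determines a class $[U]$, the oriented boundary of any neighborhood in $X$ with set of ends $U$. These classes generate the radical $R(X)$ of $\ai$. Sending $[U]$ to the indicator function of $U$ identifies $R(X)$ with the group of locally constant functions $E(X)\to\Z$, taken modulo constants if $X=S$. The quotient $H(X)/R(X)$ has a symplectic basis carried by disjoint one-holed tori (see \cite[Appendix A]{FHV}). For a neighborhood $X$ in an oriented surface $S$, the decomposition $H(S)=H(X)+H(X^c)$ gives
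\begin{equation}\label{eq:perp}
H(X)\cap R(S)=R(X)\qquad\text{and}\qquad H(X)+R(S)=H(X^c)^\perp .
\end{equation}

\begin{lemma}\label{lem:radical}
Let $X$ be $S$ or a neighborhood, and let $x\in H(X)$. Below, $T_k$ runs over the pieces of a star surface $K$ in $X$.
\begin{enumerate}[i)]
\item The class $x$ is in the mod $2$ radical if and only if $x\in 2H(X)+\sum H(T_k)$ for all $K$.
\item If $X$ is oriented, then $x\in R(X)$ if and only if $x\in\sum H(T_k)$ for all $K$. If $X$ is moreover a neighborhood, then $x$ is a function supported in a clopen set $U$ if and only if $x\in\sum_{E(T_k)\subset U}H(T_k)$ for all large $K$.
\item If $X$ is oriented, a homomorphism $H(X)\to\Z$ which vanishes on a neighborhood of every end is of the form $\ai(\cdot,z)$ with $z\in H(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $K$ we have $x\in H(K)$. The radical of $H(K)$ is spanned by the $\delta_k$, and each $H(T_k)$ is orthogonal to $H(K)$. Together with \eqref{eq:mv}, this gives i) and ii).

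In iii), compactness of $E(X)$ shows that the homomorphism vanishes on the pieces of some $K$. It then vanishes on the boundary classes of $K$, so on $H(K)$ it equals $\ai(\cdot,z)$ for some $z\in H(K)$. Both maps vanish on the pieces.
\end{proof}

\subsection{The compact case}

\begin{theor}\label{thm:compact}
Let $P,P'$ be compact surfaces with non-empty boundary, together with a bijection between their boundary components. Let $\theta\co H(P)\to H(P')$ be an isomorphism. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item Both surfaces are oriented, $\theta$ preserves $\ai$, and $\theta$ matches the classes of corresponding oriented boundary curves.
\item $P$ is non-orientable, $\theta$ preserves the mod $2$ form, and $\theta$ matches the classes of corresponding boundary curves up to sign.
\end{enumerate}
Then $\theta$ and the bijection are induced by a homeomorphism.
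\end{theor}

\begin{proof}
By the classification of surfaces we may assume that $P=P'$ and that the bijection is trivial. Case (b) is then due to Gadgil and Pancholi \cite[Section 6]{GP}. The homeomorphism preserves each boundary component because the boundary classes are linearly independent.

In case (a), by \cite[Theorem 6.4]{FM} we may assume that $\theta$ is the identity modulo the boundary classes. Then $\theta(x)=x+\sum_{i<m}\ai(x,z_i)\delta_i$ for some classes $z_i$. This map is realized by pushing the $i$-th boundary component along a loop representing $\pm z_i$, for each $i$.
\end{proof}

We record two known consequences; compare \cite[Appendix A]{FHV}.

\begin{lemma}\label{lem:simple}
\begin{enumerate}[i)]
\item If $S$ is oriented and $\ai(x,y)=1$, there is a one-holed torus $Q\subset S$ with $H(Q)=\langle x,y\rangle$.
\item Let $P$ be compact and oriented. Let $a\co H(P)\to\Z$ take the values $1$ and $-1$ on two boundary classes $\delta_1,\delta_2$, and vanish on the others. Then $a$ is given by intersection with a simple arc joining these two boundary components.
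\end{enumerate}
\end{lemma}

\begin{proof}
For i), work in a star surface carrying $x$ and $y$. Complete $x,y$ to a basis consisting of symplectic pairs and boundary classes, and apply Theorem~\ref{thm:compact}.

For ii), let $a_0$ be the class of any such arc, with $a_0(\delta_1)=1$. The automorphism $\theta(x)=x+(a-a_0)(x)\delta_1$ is induced by a homeomorphism, and $a_0\circ\theta=a$.
\end{proof}

\section{Realizing isomorphisms of homology}\label{sec:real}

In this section $S$ and $S'$ are non-compact surfaces, $f\co E(S)\to E(S')$ is a homeomorphism, and $\phi\co H(S)\to H(S')$ is an isomorphism.

\begin{defin}\label{def:cont}
We call $\phi$ \emph{continuous over $f$} if, for every end $e$ and every neighborhood $Y'$ of $f(e)$, there is a neighborhood $Y$ of $e$ with $\phi H(Y)\subset H(Y')$, and the same holds for $\phi^{-1}$ and $f^{-1}$.

Let $Y\subset S$ and $Y'\subset S'$ be oriented neighborhoods, or the whole surfaces, with $\phi H(Y)\subset H(Y')$ and $fE(Y)\subset E(Y')$. We call $\phi$ \emph{oriented on $(Y,Y')$} if
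\[ \ai(\phi x,\phi y)=\ai(x,y)\qquad\text{and}\qquad\phi[U]=[f(U)] \]
for all $x,y\in H(Y)$ and all clopen $U\subset E(Y)$. It is \emph{oriented at $e$} if this holds for some oriented neighborhoods of $e$ and $f(e)$.
\end{defin}

Being oriented passes to smaller neighborhoods, and is unaffected by reversing both orientations.

\begin{theor}\label{thm:real}
The pair $(f,\phi)$ is induced by a homeomorphism $S\to S'$ if and only if:
\begin{enumerate}
\item $\phi$ is continuous over $f$;
\item $\phi$ preserves the mod $2$ intersection form;
\item if $S$ is orientable, $\phi$ is oriented on $(S,S')$ for some orientations, and otherwise $\phi$ is oriented at every orientable end.
\end{enumerate}
\end{theor}

For orientable surfaces this is essentially a restatement of the results of \cite{FHV}. The conditions are clearly necessary. By (1) and (2), $f$ matches the orientable ends, and $S$ is orientable exactly when $S'$ is. It follows that $(f^{-1},\phi^{-1})$ satisfies (1)--(3) whenever $(f,\phi)$ does.

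We will use continuity in the following uniform way. Let $X,X'$ be the whole surfaces or neighborhoods, with $fE(X)=E(X')$. A star surface in $X$ \emph{refines} one in $X'$ if each piece $T$ of the first satisfies $fE(T)\subset E(T')$ and $\phi H(T)\subset H(T')$ for a piece $T'$ of the second. We call $T'$ the \emph{parent} of $T$. Refinement in the other direction is defined with $f^{-1}$ and $\phi^{-1}$. By (1) and compactness of the space of ends, a given star surface is refined by all sufficiently large star surfaces on the other side.

\subsection{The extension step}
Assume (1)--(3), and assume that $S$ has at least two ends. Two neighborhoods $X\subset S$ and $X'\subset S'$ are \emph{matched} if
\[ fE(X)=E(X'),\qquad\phi H(X)=H(X'),\qquad\phi[\partial X]=\pm[\partial X'], \]
and if, when $X$ is orientable, $\phi$ is oriented on $(X,X')$ for suitable orientations. We also regard $S$ and $S'$ as matched, with $[\partial S]=0$.

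\begin{prop}\label{prop:extend}
Let $X,X'$ be matched, and let $L$ be a star surface in $X$ with pieces $Z_j$. There is a homeomorphism $g$ from $L$ onto a star surface in $X'$ which takes $\partial X$ to $\partial X'$ and induces $\phi$ on $H(L)$, such that each $Z_j$ is matched with the piece bounded by $g(\partial Z_j)$.
\end{prop}

\begin{proof}
Use $\phi$ and $f$ to identify $H(X)=H(X')=:H$ and $E(X)=E(X')$. Orient each orientable $Z_j$. If $X$ is orientable, all orientations are to be induced from those of $X$ and $X'$. Put $\beta_j=[\partial Z_j]$.

\smallskip\textbf{Step 1: auxiliary star surfaces.}
Choose star surfaces $N'\subset X'$, $K\subset X$ and $M'\subset X'$, in this order, so that $N'$ refines $L$, $K$ refines $N'$, and $M'$ refines $K$. Take them so large that $K$ contains $L$ and $M'$ contains $N'$ in their interiors, and $H(K)\subset H(M')$. Denote their pieces by $Y'$, $Y$ and $T'_k$ respectively, and put $\delta_k=[\partial T'_k]$. A piece has \emph{type $j$} if its ends lie in $E(Z_j)$. We can also arrange the following.
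\begin{enumerate}[(a)]
\item If $Z_j$ is oriented, each $Y'$ of type $j$ is oriented so that the inclusion $H(Y')\subset H(Z_j)$ preserves $\ai$ and the classes $[U]$.
\item If $Z_j$ is non-orientable, then so is $K\cap Z_j$.
\end{enumerate}
Indeed, (b) holds for large $K$. For (a), condition (3) gives such an oriented neighborhood in $X'$ of each end of $Z_j$, and we take $N'$ large. In case (a), the pieces $T'_k\subset Y'$ inherit orientations.

Set $B_j=H(Z_j)\cap H(M')$. This is a saturated subgroup of $H$. It contains $H(K\cap Z_j)$, and it contains $H(Y'\cap M')$ for each $Y'$ of type $j$. The group $H(Z_j)$ is generated by $H(K\cap Z_j)$ and the groups $H(Y)$ of type $j$, each of which lies in some $H(Y')$. Therefore
\begin{equation}\label{eq:split}
H(Z_j)=B_j+\sum_{\text{type }j}H(T'_k).
\end{equation}
Applying \eqref{eq:mv} to $M'$, we get $H(M')=H(L)+\sum B_j$. By Mayer--Vietoris for $L$,
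\begin{equation}\label{eq:amalgam}
H(M')=\Big(H(L)\oplus\bigoplus_j B_j\Big)\Big/\text{(the two copies of each $\beta_j$ are identified)}.
\end{equation}
The summands are orthogonal mod $2$, and also for $\ai$ if $X$ is oriented.

Let $D_j$ be the span of the $\delta_k$ of type $j$. These classes omit at least one boundary component of $M'$. So they are part of a basis of $H(M')$, and hence of $B_j$. In the next two steps we identify $B_j$ with the homology of a compact surface $P_j$.

\smallskip\textbf{Step 2: $Z_j$ is oriented.}
Let $\omega$ be the intersection form of $Z_j$. We claim that the summands in \eqref{eq:split} are pairwise $\omega$-orthogonal. Two pieces $T'_k,T'_l$ either lie in the same $Y'$, where (a) applies, or have different parents in $Z_j$. In both cases their homologies are orthogonal.

Now let $b\in B_j$. Write $b=x+\sum_{Y'}u_{Y'}$, where $x\in H(K\cap Z_j)$ and $u_{Y'}$ is a sum of classes in the pieces $Y$ with parent $Y'$. Then $u_{Y'}\in H(Y')$ and $b-x\in H(M')$, so \eqref{eq:mv} gives $u_{Y'}\in H(Y'\cap M')$. If $t\in H(T'_k)$ and $T'_k\subset Y'$, then $t\in H(Y)$ for some $Y$ with parent $Y'$. Hence $\omega(b,t)=\omega(u_{Y'},t)$, and this is $0$ by (a). The claim follows.

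By (a), $\beta_j=\sum_{\text{type }j}\delta_k$ and $R(Z_j)\subset\sum_{\text{type }j}H(T'_k)$. By \eqref{eq:mv}, $R(Z_j)\cap B_j=D_j$. So $B_j/D_j$ is a finitely generated orthogonal summand of $H(Z_j)/R(Z_j)$. Every primitive vector in this summand pairs to $1$ with another one, so the summand has a symplectic basis. Thus $(B_j,\omega)$ is the homology of a compact oriented surface $P_j$ whose oriented boundary classes are $\beta_j$ and the $-\delta_k$ of type $j$.

\smallskip\textbf{Step 3: $Z_j$ is non-orientable.}
Suppose that $b\in B_j$ is orthogonal mod $2$ to $B_j$. By \eqref{eq:split}, it lies in the mod $2$ radical of $H(Z_j)$. Apply Lemma~\ref{lem:radical}~i) to the part in $Z_j$ of a large star surface refining $M'$. This gives $b\in2H+\sum_{\text{type }j}H(T'_k)$, and then $b\in D_j+2H$ by \eqref{eq:mv}. So the mod $2$ form on $B_j/D_j$ is non-degenerate.

Taking $b=\beta_j$, we get $\beta_j\equiv\sum_{\text{type }j}\epsilon_k\delta_k \pmod 2$ with $\epsilon_k\in\{0,1\}$. By Step 2 this also holds for the orientable pieces. Now $\sum_j\beta_j\equiv[\partial X]\equiv\sum_k\delta_k$, and the only possible relation mod $2$ among the $\delta_k$ is their total sum. Since $\beta_j\not\equiv0$, all $\epsilon_k$ equal $1$. Hence for every $j$ there is $c_j\in B_j$ with
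\[ \beta_j+\sum_{\text{type }j}\delta_k=2c_j . \]
By \eqref{eq:wu}, with suitable orientations of the boundary curves, $\sum c_j=c_L+c_{M'}-[\partial X]$. The summands of \eqref{eq:amalgam} are orthogonal, so
\[ c_j\cdot x=c_{M'}\cdot x=x\cdot x\qquad\text{for all }x\in B_j. \]

Return to a non-orientable $Z_j$. By (b) there is a homomorphism $\kappa\co H(Z_j)\to\Z$ which vanishes on all $H(Y)$ of type $j$ and has $\kappa(\beta_j)=2$. To define it, take the coefficient of $e_1$ in a standard basis of $H(K\cap Z_j)$, and extend by zero. Then $\kappa(D_j)=0$ and $\kappa(c_j)=1$, so $c_j$ is primitive in $B_j/D_j$.

It follows that the mod $2$ form on $B_j/D_j$ is not alternating. It therefore has an orthonormal basis $\bar e_1,\dots,\bar e_r$, whose sum must be the reduction of $c_j$. Since $\GL_{r-1}(\Z)\to\GL_{r-1}(\Z/2)$ is onto, there are lifts $e_2,\dots,e_r\in B_j$ which, with $c_j$ and the $\delta_k$ of type $j$, form a basis of $B_j$. Put $e_1=c_j-e_2-\dots-e_r$. The $e_i$ are orthonormal mod $2$, and
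\[ \beta_j+\sum_{\text{type }j}\delta_k=2\sum e_i. \]
Thus $B_j$, with its mod $2$ form, is the homology of a compact non-orientable surface $P_j$ with boundary classes $\beta_j$ and the $\delta_k$ of type $j$.

\smallskip\textbf{Step 4: gluing.}
Glue each $P_j$ to $L$ by identifying the oriented curves labelled $\beta_j$, and call the result $P$. By \eqref{eq:amalgam} we obtain an isomorphism $H(P)\to H(M')$. It satisfies hypothesis (a) of Theorem~\ref{thm:compact} if $X$ is oriented, and hypothesis (b) otherwise. Let $g\co P\to M'$ realize it, and put
\[ Z'_j=g(P_j)\cup\bigcup_{\text{type }j}T'_k . \]
These are the pieces of $g(L)$. We have $E(Z'_j)=E(Z_j)$ and $[\partial Z'_j]=\pm\beta_j$, and $H(Z'_j)=H(Z_j)$ by \eqref{eq:split}.

Finally, suppose that $Z_j$ is oriented. The orientation of $g(P_j)$ gives $\partial T'_k$ the class $-\delta_k\neq0$, so it fits with that of $T'_k$ to orient $Z'_j$. The intersection forms of $Z_j$ and $Z'_j$ agree on each summand of \eqref{eq:split}, and the summands are orthogonal for both forms. The classes $[U]$ agree by (a) and additivity. So $Z_j$ and $Z'_j$ are matched.
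\end{proof}

\subsection{Proof of the realization criterion}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Assume (1)--(3), and suppose first that $S$ has at least two ends. We construct homeomorphisms $g_i\co L_i\to L'_i$ between star surfaces, each extending the previous one, which induce $\phi$ and pair off the pieces into matched pairs. Proposition~\ref{prop:extend} with $X=S$ gives $g_1$.

For odd $i$, choose a large star surface $L_{i+1}$ containing $L_i$ in its interior. Apply the proposition to $L_{i+1}\cap X$ for each piece $X$ of $L_i$. The new map and $g_i$ both send $[\partial X]$ to the non-zero class $\phi[\partial X]$. So they are isotopic on $\partial X$, and we can make them agree there by a change in a collar. This defines $g_{i+1}$. For even $i$, exchange the roles of $S$ and $S'$. In this way both sequences can be made exhaustions. The union of the $g_i$ is a homeomorphism inducing $\phi$ and $f$.

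\smallskip Now let $S$ have one end. Remove a point from each surface to get $S_*$ and $S'_*$, and let $\gamma,\gamma'$ be the classes of loops around these points. Since $H(S)=H(S_*)/\Z\gamma$ is free, $\phi$ lifts to an isomorphism $\tilde\phi$ with $\tilde\phi(\gamma)=\gamma'$. It suffices to find a lift satisfying (1)--(3), because a homeomorphism realizing it extends over the removed points.

If $S$ is oriented, give $\gamma,\gamma'$ the induced orientations. The homology of each neighborhood of the old end contains $\gamma$, and likewise in $S'_*$. So any lift works.

Otherwise, choose $x\in H(S)$ with $x\cdot x=1$. Choose small neighborhoods $Y,Y'$ of the ends with $\phi H(Y)\subset H(Y')$, $x\in H(Y^c)$ and $\phi x\in H(Y'^c)$. Their complements are non-orientable, so the homologies of $Y$ and $Y'$ inject into $H(S)$ and $H(S')$. We thus have canonical lifts $s\co H(Y)\to H(S_*)$ and $s'\co H(Y')\to H(S'_*)$. Write
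\[ \tilde\phi s-s'\phi=\mu\gamma',\qquad\mu\co H(Y)\to\Z. \]
If $\mu$ extends to $H(S)$, we can subtract the extension from $\tilde\phi$ to get $\tilde\phi s=s'\phi$. This lift inherits (1)--(3) from $\phi$.

By \eqref{eq:wu}, $[\partial Y]=2c$ with $c$ primitive in $H(Y^c)$. So $\mu$ extends provided that $\mu[\partial Y]$ is even. Suppose it is odd. Since $s[\partial Y]\equiv\gamma\pmod 2$, the class $s'\phi[\partial Y]$ is then divisible by $2$. As $s'H(Y')$ is saturated, $\phi c\in H(Y')$. This gives $1=x\cdot x=c\cdot x=\phi c\cdot\phi x=0$, a contradiction.
\end{proof}

\section{The homology end filtration}\label{sec:filt}

In this section $S$ and $S'$ satisfy $(\star)$, so that all small neighborhoods are flare surfaces. We first recover the ends from the poset. We then show that a linear map preserving the poset respects the intersection forms.

\subsection{Recovering the ends}
For orientable surfaces, the next two lemmas are essentially contained in \cite[Section 4]{FHV}.

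\begin{lemma}\label{lem:ends}
If $X_1,X_2$ are flare surfaces with $H(X_1)\subset H(X_2)$, then $E(X_1)\subset E(X_2)$.
\end{lemma}

\begin{proof}
Suppose that $e\in E(X_1)\smallsetminus E(X_2)$, and let $Y\subset X_1\smallsetminus X_2$ be a small neighborhood of $e$. If $e$ is non-planar, the mod $2$ form is non-zero on $H(Y)$. This is impossible, because $H(Y)$ is both contained in and orthogonal to $H(X_2)$.

If $e$ is planar, then $X_2^c$ has another end $e'$, which we may assume is not an end of $Y$. An arc from $e$ to $e'$ missing $X_2$ meets $\partial Y$ an odd number of times. So $[\partial Y]\notin H(X_2)$, again a contradiction.
\end{proof}

We may therefore write $E(V)=E(X)$ for $V=H(X)\in\F(S)$. Put $\F_e=\{V\mid e\in E(V)\}$.

\begin{lemma}\label{lem:f}
For every poset isomorphism $\Phi\co\F(S)\to\F(S')$ there is a unique homeomorphism $f\co E(S)\to E(S')$ with $E(\Phi V)=fE(V)$ for all $V$.
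\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends}, finitely many elements have a common lower bound exactly when they have a common end. By compactness, the $\F_e$ are precisely the maximal families in which every finite subfamily has a lower bound in $\F(S)$. So $\Phi\F_e=\F_{f(e)}$ for a unique bijection $f$. It is a homeomorphism because the sets $E(V)$ form a basis.
\end{proof}

\subsection{Recovering the intersection form}
Let $\phi$ be as in Theorem~\ref{linear}, and let $f$ be given by Lemma~\ref{lem:f}. If $Y'$ is a flare neighborhood of $f(e)$, then $\phi^{-1}H(Y')\in\F_e$. Thus $\phi$ is continuous over $f$.

\begin{lemma}\label{lem:form}
The map $\phi$ preserves the mod $2$ form. If $S$ is orientable, then so is $S'$, and $\phi^*\ai=\pm\ai$.
\end{lemma}

\begin{proof}
By continuity and Lemma~\ref{lem:radical}, $\phi$ matches the mod $2$ radicals. Let $Q$ be a compact subsurface with connected boundary. Join it to a small neighborhood $Y$ of an end. The result is a flare surface, so
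\begin{equation}\label{eq:QY}
\phi H(Q)+\phi H(Y)=H(X')
\end{equation}
for some flare surface $X'$. For small $Y$ the two summands are orthogonal, by continuity. A class in $H(X')$ orthogonal to $H(X')$ is in the radical of $H(S')$. Hence, modulo the radical, the mod $2$ form is non-degenerate on $\phi H(Q)$.

A class $x$ with $x\cdot x=1$ is represented mod $2$ by a one-sided simple curve. Taking $Q$ to be a M\"obius band around it gives $\phi x\cdot\phi x=1$. If also $y\cdot y=1$ and $x\cdot y=0$, then $y$ is represented mod $2$ by the core of a disjoint M\"obius band. Taking $Q$ to be the join of the two bands gives $\phi x\cdot\phi y=0$, since otherwise $\phi(x+y)$ would be orthogonal to $\phi H(Q)$. The same statements hold for $\phi^{-1}$. So $S$ and $S'$ are both orientable or both not. In the second case the classes with $x\cdot x=1$ span, and the form is preserved.

Now orient $S$ and $S'$. By Lemma~\ref{lem:radical}, $\phi R(S)=R(S')$, so $\omega=\phi^*\ai$ is a form on $H(S)/R(S)$. Suppose that $\ai(x,y)=1$, and take $Q$ from Lemma~\ref{lem:simple}~i). By \eqref{eq:QY}, the image of $\phi H(Q)$ is a rank two orthogonal summand of $H(X')/R(X')$. It is therefore unimodular, so $\omega(x,y)=\pm1$.

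If $\ai(x,z)=0$, we get $\omega(x,y+nz)=\pm1$ for all $n$, and so $\omega(x,z)=0$. Thus $\omega(x,\cdot)=\epsilon(x)\ai(x,\cdot)$ for every primitive $x\in H(S)/R(S)$, with $\epsilon(x)=\pm1$. Applying this to two basis vectors and their sum shows that $\epsilon$ is constant on a basis.
\end{proof}

\begin{lemma}\label{lem:sep}
The map $\phi$ is oriented at every planar end. If $S$ and $S'$ are oriented, there is a sign $\eta$ such that $\phi[U]=\eta[f(U)]$ for all clopen $U$.
\end{lemma}

\begin{proof}
Let $Y$ be an oriented flare surface, and choose a flare surface $Y'$ with $H(Y')=\phi H(Y)$. It is orientable by Lemma~\ref{lem:form}, and we orient it. By continuity and Lemma~\ref{lem:radical}~ii), $\phi$ maps the functions in $R(Y)$ supported in $U$ onto those in $R(Y')$ supported in $f(U)$.

Let $u=\phi[E(Y)]$. Splitting $E(Y)$ into $U$ and its complement shows that $\phi[U]$ is the product of $u$ and the indicator function of $f(U)$. Since $\phi R(Y)=R(Y')$, the locally constant function $u$ takes only the values $\pm1$. So near each end of $Y$ we have $\phi[U]=\pm[f(U)]$ with a fixed sign.

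If $Y$ is planar, both intersection forms vanish. Reversing the orientation of $Y'$ if necessary gives the first claim. For the second, partition $E(S)$ into clopen sets $U_1,\dots,U_n$, with $n\geq2$, on which the signs $\eta_i$ are constant. From $\sum[U_i]=0$ we get $\sum\eta_i[f(U_i)]=0$. So all the $\eta_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
Part ii) follows from Lemmas~\ref{lem:form} and~\ref{lem:sep} and Theorem~\ref{thm:real}. For i), orient the surfaces so that $\phi$ preserves $\ai$. Then $\eta\phi$ satisfies the conditions of Theorem~\ref{thm:real}.

If both $\phi$ and $-\phi$ are realized, some homeomorphism of $S$ induces $-1$. It fixes every element of $\F(S)$, hence every end. In positive genus it also preserves the orientation, because it preserves $\ai\neq0$. It then acts trivially on $R(S)\neq0$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

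By Theorem~\ref{linear}, it remains to show that a poset isomorphism is induced by a linear map. Throughout this section $S$ is oriented and has at least three ends. We abbreviate $H=H(S)$, $R=R(S)$ and $\F=\F(S)$, and use primes for the corresponding objects of $S'$.

\subsection{Arcs as ideals}
Let $C$ be the group of homomorphisms $H\to\Z$ which vanish on a neighborhood of every end. By Lemma~\ref{lem:radical}~iii), $C=\{\ai(\cdot,z)\mid z\in H\}$.

\begin{defin}
Let $p\neq q$ be ends. We denote by $\A_{pq}$ the set of homomorphisms $a\co H\to\Z$ which vanish on a neighborhood of every end other than $p$ and $q$, and satisfy $a(u)=u(p)-u(q)$ for $u\in R$. We put
\[ \F^{pq}=\{V\in\F\mid p,q\notin E(V)\},\qquad I(a)=\{V\in\F^{pq}\mid a(V)=0\}. \]
Write $V_1\preceq V_2$ if $E(V_1)\subset E(V_2)$ and $V_1\subset V_2+R$. A \emph{full ideal} of $\F^{pq}$ is a downward closed, upward directed subset $I$ such that every $V\in\F^{pq}$ satisfies $V\preceq V_1$ for some $V_1\in I$.
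\end{defin}

Intersection with a suitably oriented arc between $p$ and $q$ is an element of $\A_{pq}$. Note also that $\A_{pq}+C=\A_{pq}$.

\begin{lemma}\label{lem:ideal}
The map $a\mapsto I(a)$ is a bijection from $\A_{pq}$ to the set of full ideals of $\F^{pq}$, and $\ker a$ is the union of the members of $I(a)$. If $p$ and $q$ are punctures, then $\ker a\in I(a)$.
\end{lemma}

\begin{proof}
Let $a\in\A_{pq}$, and let $X_1,X_2$ be flare surfaces having neither $p$ nor $q$ as an end. Choose small disjoint neighborhoods $Y_p,Y_q$ of $p,q$ missing $X_1\cup X_2$, and let $S_0=(Y_p\cup Y_q)^c$. By compactness there is a star surface $K$, having $Y_p$ and $Y_q$ as pieces, such that $a$ vanishes on all its other pieces. By Lemma~\ref{lem:simple}~ii), $a$ is given on $H(S_0)$ by a simple arc in $K$ from $\partial Y_p$ to $\partial Y_q$. Cutting $S_0$ along this arc gives a flare surface $X$ with
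\[ H(X)=H(S_0)\cap\ker a,\qquad H(S_0)=H(X)\oplus\Z[\partial Y_p]. \]
So $H(X)\in I(a)$ and $H(X_i)\preceq H(X)$. Moreover, $H(X_i)\subset H(X)$ if $a$ vanishes on $H(X_i)$. Thus $I(a)$ is a full ideal. If $p,q$ are punctures, then $H(S_0)=H$, and so $H(X)=\ker a$.

Conversely, let $I$ be a full ideal and let $M$ be the union of its members. This is a subgroup. Every one-holed torus can be joined to a neighborhood of a third end, so fullness gives $M+R=H$. Every non-empty clopen set missing $p$ and $q$ is the set of ends of an element of $\F^{pq}$. So fullness and \eqref{eq:perp} give
\[ M\cap R=\{u\in R\mid u(p)=u(q)\}. \]
Hence there is a unique homomorphism $a$ with kernel $M$ and the prescribed values on $R$. Every end other than $p,q$ is an end of a member of $I$, so $a\in\A_{pq}$.

Clearly $I\subset I(a)$. Let $V=H(X)\in I(a)$, and choose $V_1=H(X_1)\in I$ with $E(X)\subset E(X_1)$. As $X\smallsetminus X_1$ is bounded, $V$ is generated by $V\cap V_1$ and finitely many elements of $M$. Since $I$ is directed, $V$ lies in a member of $I$. Thus $I=I(a)$.

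Finally, if $I=I(b)$ with $b\in\A_{pq}$, then $a$ and $b$ agree on $M+R=H$. So the map is injective.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\chi\in\Aut(H)$ preserve $\F$ and act trivially on the ends. Suppose that, for some end $r$, it fixes every element of $\F^{pr}$ for all $p\neq r$. Then $\chi=\pm1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sep} we may change the sign so that $\chi$ is the identity on $R$. For $a\in\A_{pr}$, Lemma~\ref{lem:ideal} shows that $\chi$ preserves $\ker a$, so $a\circ\chi=a$. Taking differences, $k\circ\chi=k$ for all $k\in C$. Therefore $\chi x-x\in R$ for every $x$. This function has the same value at each $p$ as at $r$, so it is zero in $R$.
\end{proof}

\subsection{Transporting arcs}
From now on $S$ has at least four ends, $S'$ is oriented, and $\Phi\co\F\to\F'$ is a poset isomorphism. If $S'$ failed $(\star)$, then $\F'$ would be empty or would have a least element, the homology of a punctured disc. Neither is true of $\F$. So Lemma~\ref{lem:f} applies and gives $f\co E(S)\to E(S')$.

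\begin{prop}\label{prop:psi}
For all ends $p\neq q$ there is a bijection $\psi\co\A_{pq}\to\A'_{f(p)f(q)}$ with $\Phi I(a)=I(\psi a)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ideal}, it suffices to describe the full ideals in terms of the order and the sets $E(V)$. An end $p$ is a puncture exactly when $\F_p$ has a least element. Indeed, if $p$ is not a puncture, any neighborhood can be shrunk so as to lose an end or a handle. So $f$ matches the punctures.

Suppose that $p$ and $q$ are both punctures. Every element of $\F^{pq}$ lies in some $I(a)$, since we can take an arc missing the corresponding flare surface. Also, each $I(a)$ has greatest element $\ker a$. Hence the full ideals are the sets of elements below a maximal element of $\F^{pq}$.

Otherwise, say that $p$ is not a puncture. It is enough to describe $\preceq$. Let $V_1=H(X_1)$ and $V_2=H(X_2)$ lie in $\F^{pq}$. We claim that $V_1\subset V_2+R$ if and only if the following holds:
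\begin{quote}
$(*)$\quad if $V,V_3\in\F$ satisfy $V_2\subset V\subset V_3$, $E(V)=E(V_3)$ and $V_1\subset V_3$, then $V_1\subset V$.
\end{quote}
If $V_1\subset V_2+R$, then for such $V,V_3$ we get from \eqref{eq:perp} that
\[ V_1\subset V_2+(R\cap V_3)=V_2+(R\cap V)\subset V. \]

Conversely, suppose that $x\in V_1$ does not lie in $V_2+R$. By \eqref{eq:perp} there is $z\in H(X_2^c)$ with $\ai(x,z)\neq0$. Let $X_3$ be the complement of a small neighborhood of $p$ missing $X_1\cup X_2$. It is a flare surface because $p$ is not a puncture. Cover $E(X_3)\smallsetminus E(X_2)$ by finitely many disjoint small neighborhoods which miss a loop representing $z$. Join them to $X_2$ inside $X_3$, and call the result $X$. Then $H(X)$ is orthogonal to $z$, so it does not contain $x$. Thus $V=H(X)$ and $V_3=H(X_3)$ violate $(*)$.
\end{proof}

The next lemma is the key use of a fourth end.

\begin{lemma}\label{lem:add}
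Let $p,q,r$ be distinct ends. If $a\in\A_{pq}$, $b\in\A_{qr}$ and $a+b\in\A_{pr}$, then $\psi(a+b)=\psi(a)+\psi(b)$.
\end{lemma}

\begin{proof}
Put $a'=\psi(a)$, $b'=\psi(b)$ and $c'=\psi(a+b)$. From $I(a)\cap I(b)\subset I(a+b)$ we get $I(a')\cap I(b')\subset I(c')$. The homomorphism $d=a'+b'-c'$ vanishes on $R'$.

Let $x,y\in H'$ satisfy $\ai(x,y)=1$. The map $(a',b')\co R'\to\Z^2$ is onto. So, after changing $x$ and $y$ by elements of $R'$, we may assume that $a'$ and $b'$ vanish on both. They span the homology of a one-holed torus, by Lemma~\ref{lem:simple}. Join this torus to a small neighborhood of a fourth end. The homology of the result lies in $I(a')\cap I(b')$, hence in $I(c')$. So $d(x)=0$. Such classes $x$ generate $H'$ together with $R'$, and therefore $d=0$.
\end{proof}

\subsection{Constructing the linear map}
Call a family $(a_{pq})_{p\neq q}$ with $a_{pq}\in\A_{pq}$ \emph{coherent} if $a_{pq}+a_{qr}=a_{pr}$ for all distinct $p,q,r$. Setting $a_{pp}=0$, the identity then holds for all triples.

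\begin{lemma}\label{lem:kernel}
Let $(a_{pq})$ be coherent, and let $V\in\F$ omit at least two ends. For all distinct $p,q\notin E(V)$, some element of $a_{pq}+C$ vanishes on $V$. The common kernel of all these elements, as $p$ and $q$ vary, is $V$.
\end{lemma}

\begin{proof}
Write $V=H(X)$. The restriction of $a_{pq}$ to $V$ vanishes near every end of $X$. By Lemma~\ref{lem:radical}~iii) it equals $\ai(\cdot,z)$ for some $z$, which gives the first claim.

Let $x$ be in the common kernel. Taking differences, $x$ is killed by every $k\in C$ that vanishes on $V$. So $x\in H(X^c)^\perp=V+R$, and we may assume that $x\in R$. Then $x(p)=x(q)$ for all $p,q\notin E(V)$, so $x\in R(X)\subset V$.
\end{proof}

\begin{prop}\label{prop:phi}
There is an isomorphism $\phi\co H\to H'$ with $\phi(V)=\Phi(V)$ for all $V\in\F$.
\end{prop}

\begin{proof}
Fix an exhaustion of $S$ by star surfaces $K_i$. In $K_1$, and in each component of each $K_{i+1}\smallsetminus K_i$, choose a maximal family of disjoint one-holed tori. Let $W$ be the sum of their homologies, so that $H=W\oplus R$. If $Y$ is a piece of some $K_i$, then
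\begin{equation}\label{eq:W}
H(Y)\subset W+R(Y)\qquad\text{and}\qquad H(Y^c)\subset W+R(Y^c).
\end{equation}
Define $a_{pq}$ to be zero on $W$ and $u\mapsto u(p)-u(q)$ on $R$. By \eqref{eq:W} this is a coherent family. By Lemma~\ref{lem:add}, so is $a'_{pq}=\psi(a_{pq})$.

\smallskip\textbf{Step 1: the action on $C$.}
For $k\in C$ put $\Delta_{pq}(k)=\psi(a_{pq}+k)-a'_{pq}$. For distinct $p,q,r$, Lemma~\ref{lem:add} gives
\[ \Delta_{pq}(k)+\Delta_{qr}(l)=\Delta_{pr}(k+l). \]
Setting $k=0$ or $l=0$ shows that $\Delta=\Delta_{pq}$ does not depend on $(p,q)$. The identity then says that $\Delta$ is additive. Given an end of $S'$, we can choose $f(p)$ and $f(q)$ different from it, so $\Delta(k)$ vanishes near that end. Thus $\Delta$ maps $C$ to $C'$. The same construction for $\psi^{-1}$ and the family $(a'_{pq})$ gives its inverse.

Let $V$ omit two ends $p,q$, and choose $a\in a_{pq}+C$ vanishing on $V$. Since $\psi(a+k)=\psi(a)+\Delta(k)$, Proposition~\ref{prop:psi} gives
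\begin{equation}\label{eq:ann}
k(V)=0\iff(\Delta k)(\Phi V)=0\qquad\text{for }k\in C.
\end{equation}

\smallskip\textbf{Step 2: the map modulo the radical.}
We claim that for every $x\in H$ there is $x'\in H'$ with
\begin{equation}\label{eq:dual}
(\Delta k)(x')=k(x)\qquad\text{for all }k\in C.
\end{equation}
For $x\in R$ take $x'=0$. By linearity we may then assume that $x$ is carried by a one-holed torus. Define $\lambda\co H'\to\Z$ by
\[ \lambda(z')=\big(\Delta^{-1}\ai(\cdot,z')\big)(x). \]
Given an end $e$ of $S$, there is $V\in\F$ which contains $x$ and omits $e$ and some other end. If $z'$ is carried by a small neighborhood of $f(e)$, then $\ai(\cdot,z')$ vanishes on $\Phi V$. So $\lambda(z')=0$ by \eqref{eq:ann}. Hence $\lambda\in C'$, that is, $\lambda=\ai(x',\cdot)$ for some $x'$. This is \eqref{eq:dual}.

The class $x'$ is unique modulo $R'$, so we obtain a homomorphism $H/R\to H'/R'$. It is an isomorphism, since the same argument applied to $\Delta^{-1}$ gives an inverse.

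\smallskip\textbf{Step 3: lifting.}
Let $x'\in H'$ and fix an end $o$ of $S$. We claim that the function $u(p)=a'_{po}(x')$ on $E(S)$ is locally constant. This needs checking only at a non-isolated end $e$. The complement of a small neighborhood of $f(e)$ is a flare surface carrying $x'$. So $x'\in\Phi V$ for some $V=H(X)$ with $e\notin E(X)$. Let $Y$ be a piece of some $K_i$ which is a neighborhood of $e$ and misses $X$. For $p\in E(Y)\smallsetminus\{e\}$, we have $V\in I(a_{pe})$ by \eqref{eq:W}. Hence $a'_{pe}(x')=0$, that is, $u(p)=u(e)$.

So $u\circ f^{-1}$ defines an element of $R'$. Subtracting it from $x'$, we see that each class of $H'/R'$ has a representative on which all the $a'_{pq}$ vanish. This representative is unique.

For $x\in W$, let $\phi(x)$ be this representative of the class given by \eqref{eq:dual}. On $R$, set $\phi[U]=[f(U)]$. Then $\phi$ is an isomorphism, because it induces isomorphisms $R\to R'$ and $H/R\to H'/R'$. By construction,
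\begin{equation}\label{eq:final}
\psi(a)\circ\phi=a\qquad\text{for all }a\in a_{pq}+C.
\end{equation}

\smallskip\textbf{Step 4: $\phi$ induces $\Phi$.}
Suppose that $V$ omits at least two ends. Apply Lemma~\ref{lem:kernel} to $V$ and to $\Phi V$. The bijection $\psi$ matches the two families of homomorphisms appearing there, so \eqref{eq:final} gives $\phi V=\Phi V$.

Suppose that $V=H(X)$ omits only one end. Cut $X$ along an arc which separates its ends into two non-empty sets. This writes $V=V_1+V_2$, where each $V_i\in\F$ omits at least two ends. So $\phi V=\Phi V_1+\Phi V_2\subset\Phi V$. The same argument in $S'$ gives $\phi^{-1}\Phi V\subset V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:phi} and Theorem~\ref{linear}, $\Phi$ is induced by a homeomorphism $g$. By Lemma~\ref{lem:unique}, $g_*$ is unique up to sign. Hence $\im\rho_S\to\Aut(\F)$ is onto, with kernel $\im\rho_S\cap\{\pm1\}$.

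In positive genus this kernel is trivial by Theorem~\ref{linear}. If $S$ is planar, then $-1\in\im\rho_S$, by Theorem~\ref{thm:real} applied to $S$ with its two opposite orientations.
\end{proof}

\section{Counterexamples}\label{sec:ex}

We finish by verifying the examples from the introduction.

\begin{prop}\label{prop:few}
Let $S$ be an orientable surface of positive genus which satisfies $(\star)$ and has at most three ends. Then some automorphism of the poset $\F(S)$ is not induced by any automorphism of $H(S)$.
\end{prop}

\begin{proof}
Suppose that $S$ has three ends $p,q,r$. Choose a non-zero $k\in C$ and put
\[ \tau(x)=x+k(x)[\{p\}]. \]
By Theorem~\ref{thm:real}, $\tau$ is induced by a homeomorphism fixing the ends. Define $\Phi(V)=\tau V$ if $E(V)=\{r\}$, and $\Phi(V)=V$ otherwise. Elements with two ends contain $R$, so they are fixed by $\tau$. Elements with different single ends are incomparable. It follows that $\Phi$ is a poset automorphism.

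If $E(V)=\{r\}$ and $k(V)\neq0$, then $\tau V\neq V$, because $V\cap R=\Z[\{r\}]$. So $\Phi$ is not the identity. But it fixes $\F^{pr}$ and $\F^{qr}$ pointwise. By Lemma~\ref{lem:unique}, it is not induced by a linear map.

If $S$ has two ends $p,q$, then it is Jacob's ladder. Let $\Phi$ act as a handle shift on $\F_p$ and as the identity on $\F_q$. No element of $\F_p$ is comparable to an element of $\F_q$, so $\Phi$ is a non-trivial poset automorphism. A linear map inducing it would preserve orthogonality, by Lemma~\ref{lem:form}. By \eqref{eq:perp}, every element of $\F_p$ is the orthogonal of an element of $\F_q$. The map would therefore fix $\F_p$ pointwise, a contradiction.
\end{proof}

\begin{prop}\label{prop:nonor}
Let $S$ be a non-orientable surface which satisfies $(\star)$ and has an orientable non-planar end $e$. There is an automorphism $\phi$ of $H(S)$, trivial mod $2$ and preserving $\F(S)$, whose action on $\F(S)$ is not induced by any homeomorphism.
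\end{prop}

\begin{proof}
In an oriented neighborhood $Y_0$ of $e$, choose disjoint one-holed tori $Q_n$ converging to $e$, with symplectic bases $x_n,y_n$. Let $W=\bigoplus H(Q_n)$. Then $H(S)$ is the direct sum of $W$ and the group $H_0$ of classes carried by the complement of the tori. Let $\phi$ fix $H_0$ and all the $x_n$, and send $y_n$ to $(-1)^ny_n$.

Given a flare surface $X$, choose $N$ so that $Q_n$ misses $\partial X$ for $n>N$. Write $\phi=\phi_1\phi_2$, where $\phi_1$ makes the sign changes with $n\leq N$ and $\phi_2$ makes the others. Then $\phi_2H(X)=H(X)$. The map $\phi_1$ is trivial mod $2$ and is the identity on small neighborhoods. By Theorem~\ref{thm:real}, it is induced by a homeomorphism fixing all ends. So $\phi H(X)\in\F(S)$. Since $\phi^2=1$, we conclude that $\phi$ preserves $\F(S)$ and acts trivially on the ends.

Suppose that a homeomorphism $g$ acts on $\F(S)$ as $\phi$ does, and put $\chi=\phi^{-1}g_*$. Let $Q$ be any one-holed torus, and let $Y_1,Y_2$ be small neighborhoods of two different ends. The complement of $Q\cup Y_1\cup Y_2$ is non-orientable, so $[\partial Y_1]$ and $[\partial Y_2]$ are linearly independent modulo $H(Q)$. By \eqref{eq:mv},
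\[ H(Q)=\big(H(Q)+H(Y_1)\big)\cap\big(H(Q)+H(Y_2)\big). \]
Both groups on the right lie in $\F(S)$, so $\chi$ preserves $H(Q)$.

By Lemma~\ref{lem:simple}~i), applied in the interior of $Y_0$, each primitive vector of $W$ generates the intersection of two such groups $H(Q)$. So every primitive vector of $W$ is an eigenvector of $\chi$, and $\chi=\pm1$ on $W$. Therefore $\ai(g_*x_n,g_*y_n)=(-1)^n$ in $Y_0$. But $g$ fixes $e$, and near $e$ it either preserves or reverses the orientation of $Y_0$. So this intersection number is eventually constant, a contradiction.
\end{proof}

\end{document}
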